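\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Four-manifolds as coverings with prescribed local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected oriented smooth $4$-manifold, $m\geq 2$ and $d\geq 12(m-1)$. We determine when $M$ is a $d$-fold covering of $S^4$, branched over an embedded surface, whose local monodromies are $m$-cycles. In particular, $M$ is spin if and only if it has such a covering with $m=3$, and then $d$ can be taken to be $24$ or $25$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented smooth $4$-manifold and let $f:M\to S^4$ be a covering of degree $d$, branched over a smoothly embedded closed surface $B$. The surface may be disconnected or non-orientable. The map is determined by $B$ and by the \emph{monodromy} $\pi_1(S^4\setminus B)\to S_d$. We call $f$ an \emph{$m$-covering} if every meridian of $B$ is sent to an $m$-cycle. Thus over each point of $B$ there is one point of local degree $m$, and the other sheets are unramified. This paper deals with the existence problem: which manifolds admit $m$-coverings, and in which degrees?

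The representation of manifolds as branched coverings of spheres goes back to Alexander \cite{A}, whose construction gives a singular branch set and no bound on the degree. Berstein and Edmonds \cite{BE} showed that in high dimensions the singularities cannot always be avoided. In dimension four the case $m=2$ was proposed by Montesinos \cite{Mo}. After the work of Piergallini \cite{P}, it was settled by Iori and Piergallini \cite{IP}: every $M$ admits a $2$-covering of degree $5$. See \cite{PZ} for extensions to bounded and open manifolds.

For $m>2$ there are obstructions. They come from the formulas of Brand \cite{Br} for the characteristic classes and of Viro \cite{V} for the signature. Coverings with higher local degrees were studied up to cobordism by Hilden and Little \cite{HL}, Stong \cite{St} and Nagy \cite{N}. Recently Bian and Zheng \cite{BZ} prescribed the local degrees over finitely many points, allowing a singular branch set. These results do not tell whether a given $4$-manifold admits an $m$-covering, and to our knowledge this problem has remained open for every $m>2$.

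The case of odd $m$ is of special interest, since a covering of the sphere with odd local degrees carries a natural spin structure. For Riemann surfaces this structure was studied by Serre \cite{Se} and Fried \cite{F}, and Artebani and Pirola \cite{AP} constructed such coverings, with alternating monodromy, from any given spin structure. In dimension four one may ask whether the spin condition is again the only obstruction.

We solve the existence problem for all $m$, in all degrees above a bound that does not depend on the manifold.

\begin{theorem}\label{main}
Let $m\geq 2$ and $d\geq 12(m-1)$. A closed connected oriented smooth $4$-manifold $M$ admits an $m$-covering of degree $d$ if and only if:
\begin{itemize}
\item[a)] $m$ is even or $M$ is spin;
\item[b)] the numbers
$$e=-\frac{3\sigma(M)}{m^2-1},\qquad c=\frac{2d-\chi(M)}{m-1}$$
are integers and $me\equiv 2c \pmod 4$.
\end{itemize}
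In this case the monodromy group can be taken to be $S_d$ for even $m$ and $A_d$ for odd $m$. For odd $m$, the covering can moreover be chosen to induce any given spin structure.
\end{theorem}

Here is an outline of the proof, which is completed in section 4. The conditions are necessary in every degree, by known formulas that we recall in section 2. In section 3 we use them to produce a candidate for the differential of the covering. Immersion theory then gives a map $M\to S^4$ with the right local degrees. Its degree is out of control and its branch surface has double points.

We correct this map by three operations. The first removes double points in pairs, by gluing with a fixed covering of degree $4m-3$. For $m=2$, elimination in pairs with five sheets is the main step of \cite{IP}. The second lowers the degree by one; it is the technical result proved in section 6. It has the defect of adding summands $S^1\times S^3$ to the manifold. The third operation removes these summands without changing the degree, by adding tubes to the branch surface.

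In section 5 we deduce that every spin $4$-manifold has a $3$-covering of degree $24$ or $25$ (Theorem \ref{odd}). We also show that $2$, $3$ and $5$ are the only values of $m$ which work for all spin $4$-manifolds.

\section{Preliminaries and Notation}

All manifolds and maps are smooth, and corners are rounded without comment. For a closed surface $R$ immersed in an oriented $4$-manifold, $e(R)\in\mathbb Z$ is its normal Euler number. It is defined also when $R$ is non-orientable. We use the following classical results.

\begin{itemize}
\item[(I)] (Smale--Hirsch theory \cite{H}, \cite{Ph}.) Let $V$ be a compact $4$-manifold obtained from a possibly empty $4$-manifold $V_0$ by attaching handles of index at most $3$. A framing of $TV$ which near $V_0$ is the differential of an immersion in $\mathbb R^4$ is homotopic, relative to $V_0$, to the differential of an immersion of $V$ extending the given one. Two immersions $S^3\to S^4$ are regularly homotopic if their differentials are homotopic through bundle monomorphisms.
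\item[(W)] (Whitney, see \cite{Ma}.) A closed surface $B$ embedded in $S^4$ satisfies $e(B)\equiv 2\chi(B) \pmod 4$. There are projective planes in $\mathbb R^4$ with $e=2$ and with $e=-2$.
\item[(L)] (Cerf \cite{C} for $k=0$, Laudenbach--Po\'enaru \cite{LP}.) Every diffeomorphism of the boundary of $\natural^k (S^1\times D^3)$ extends to the interior.
\end{itemize}

Let $\nu$ be a plane bundle with group $O(2)$. There is an associated plane bundle $\nu^{(m)}$ with a map $\mu:\nu\to\nu^{(m)}$ given in each fibre by $z\mapsto z^m$. If $\nu$ is oriented, $\nu^{(m)}$ is its $m$-th tensor power over $\mathbb C$.

\begin{defin}
Let $N$ be a compact oriented $4$-manifold. A map $f:N\to S^4$ is an \emph{$m$-map} if there is a closed surface $R\subset\Int N$, with normal bundle $\nu$, such that:
\begin{itemize}
\item[1)] $f$ is an orientation preserving local diffeomorphism outside $R$;
\item[2)] on a tubular neighbourhood of $R$, $f$ is the composition of $\mu$ with an immersion of a disc bundle of $\nu^{(m)}$.
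\end{itemize}
We call $R$ the \emph{ramification surface} and $B=f(R)$ the \emph{branch set}. We say that $f$ is \emph{nodal} if the immersion $f|_R$ has only transverse double points, called \emph{nodes}.
\end{defin}

Every $m$-map becomes nodal after a small perturbation of the immersion in 2). For closed $N$, the $m$-coverings are the nodal $m$-maps without nodes. The immersion $f|_R$ has normal Euler number $m\,e(R)$. A \emph{section} of $f$ over an open set will always be smooth, so that its image misses $R$.

For any closed surface $R$ in a closed oriented $4$-manifold $N$ we define a vector bundle $E_R$ on $N$. It is $TN$ outside a tubular neighbourhood $T$ of $R$, it is $\mu^*T\nu^{(m)}$ on $T$, and the two parts are glued by $d\mu$. If $R$ is the ramification surface of an $m$-map $f$, then $E_R=f^*TS^4$.

The gluing map turns $m-1$ times along a meridian of $R$. So, for odd $m$, a spin structure on $N\setminus R$ extends to $TN$ if and only if it extends to $E_R$. In particular an $m$-map \emph{induces} a spin structure on $N$, which is pulled back from $S^4$ outside $R$.

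The next formulas are a special case of those in \cite{Br}. We include the short proof.

\begin{lemma}\label{classes}
We have
$$w_2(E_R)=w_2(N)+(m-1)\mathrm{PD}[R],\qquad p_1(E_R)[N]=3\sigma(N)+(m^2-1)\,e(R).$$
\end{lemma}

\begin{proof}
The difference $E_R-TN$ comes from a class $\delta\in KO(T,\partial T)$, and we may assume $R$ connected. Suppose $R$ is oriented. Let $L$ be the pull-back of $\nu$ to $T$, trivialized on $\partial T$ by the tautological section. Then $c_1(L)$ is the Thom class $u$, and $\delta$ is the real class underlying $L^m-L$. So $w_2(\delta)=(m-1)u$ and $p_1(\delta)=(m^2-1)u^2$, where $u^2[T,\partial T]=e(R)$.

If $R$ is non-orientable, $w_2(\delta)$ is still determined by its restriction to a fibre. Both $p_1(\delta)[T,\partial T]$ and $e(R)$ are doubled on passing to the orientation covering. Hence the same formulas hold.
\end{proof}

\begin{prop}\label{nec}
Let $N$ be closed and let $f:N\to S^4$ be a nodal $m$-map of degree $d$ with $n$ nodes. Then
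\begin{gather}
3\sigma(N)=-(m^2-1)\,e(R),\qquad \chi(N)=2d-(m-1)\chi(R),\label{hur}\\
m\,e(R)+2n\equiv 2\chi(R)\pmod 4.\label{whit}
\end{gather}
In particular, conditions a) and b) of Theorem \ref{main} are necessary, for every $d$.
\end{prop}

\begin{proof}
The signature formula follows from Lemma \ref{classes}, as $f^*TS^4$ is stably trivial. The second formula is that of Riemann--Hurwitz. To obtain \eqref{whit}, replace the two discs at each node by an embedded annulus. Each replacement changes the Euler characteristic by $-2$ and the normal Euler number by $\pm2$, and (W) applies to the resulting surface.

For an $m$-covering of $M$ we get b), with $e=e(R)$ and $c=\chi(R)$. Condition a) was observed above.
\end{proof}

We will often use the following construction. Let $D\subset S^4$ be an embedded closed $3$-disc. Let $s_1,\dots,s_m$ be sections of an $m$-map $f$ over a neighbourhood of $D$, with disjoint images in $\Int N$. Cut $N$ along the discs $s_i(D)$ and glue the lower side of $s_i(D)$ to the upper side of $s_{i+1}(D)$, indices being taken modulo $m$. We call this a \emph{slit} along $D$. The result is an $m$-map whose ramification surface has one more component, a $2$-sphere with trivial normal bundle lying over $\partial D$.

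To identify the new manifold, take a thin $4$-ball $Q$ around $D$. The cyclic $m$-fold covering of $S^4$ branched over the unknotted sphere $\partial D$ is $S^4$. So the slit replaces the $m$ balls $s_i(Q)$ by a $4$-sphere with $m$ holes.

\begin{example}\label{ex}\ \\
A) If $N$ is connected, a slit preserves the degree and changes $N$ into $N\,\#\,(m-1)(S^1\times S^3)$.

\noindent B) Add to $N$ a disjoint union of $m-1$ copies of $S^4$, each mapped by the identity. Make a slit using one section in $N$ and the $m-1$ new ones. The resulting manifold is $N$ again and, if $N$ is closed, the degree has increased by $m-1$. We call this a \emph{stabilization}.

\noindent C) For $j=1,\dots,4$ let $\alpha_j\in S_{4m-3}$ be the $m$-cycle
$$\alpha_j=\big((j-1)(m-1)+1,\ \dots,\ j(m-1)+1\big).$$
Consecutive cycles have one letter in common, and the others are disjoint. In $\mathbb R^4\subset S^4$ let $D_1$ be the unit disc of $\{x_4=0\}$ centred at the origin, and $D_3$ the unit disc of $\{x_3=0\}$ centred at $(1,0,0,0)$. Their boundaries meet transversally in two points. Let $D_2$ and $D_4$ be disjoint $3$-discs far from them. Take $4m-3$ copies of $S^4$ and slit along $D_j$ according to $\alpha_j$, for $j=1,\dots,4$. These are four successive stabilizations of the identity. So we get a nodal $m$-map
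$$g:S^4\to S^4$$
of degree $4m-3$ with exactly two nodes. Its monodromy group contains $A_{4m-3}$.

\begin{proof}
The complement of the four discs is connected, so the group contains all the $\alpha_j$. If two cycles $\alpha,\beta$ have only the letter $x$ in common, their commutator is the $3$-cycle $(x,\alpha x,\beta x)$. The supports of its conjugates under powers of $\alpha$ and of $\beta$ connect all the letters moved by $\alpha$ or $\beta$. Finally, a transitive group generated by $3$-cycles is alternating.
\end{proof}
\end{example}

\begin{notation}
From now on we fix $m$, the manifold $M$ and, if $m$ is odd, a spin structure $\mathfrak s$ on $M$. An $m$-map $f:N\to S^4$ has \emph{type $k$} if $N$ is an oriented connected sum $M\,\#\,k(S^1\times S^3)$ and, for odd $m$, the induced spin structure agrees with $\mathfrak s$ on the punctured copy of $M$. We call $f$ \emph{balanced} if $m\,e(R)\equiv2\chi(R)\pmod 4$. A nodal $m$-map of degree $d$ is \emph{full} if its monodromy group contains $A_d$.
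\end{notation}

By \eqref{whit}, a nodal $m$-map is balanced exactly when it has an even number of nodes. Slits preserve this property, since they add to $R$ a sphere with $e=0$.

\section{Integrating a framing}

In this section we construct an $m$-map on $M$, with no upper bound on its degree. Immersion theory gives the map outside a ball, and the first lemma will allow us to fill in the ball. In it, branching plays the role that folds and wrinkles have in \cite{EM}.

Given two immersions $j,j':S^3\to S^4$, write $j\prec j'$ if there is an $m$-map $S^3\times[0,1]\to S^4$ which restricts to $j$ on $S^3\times\{0\}$ and to $j'$ on $S^3\times\{1\}$, and whose ramification surface is a union of $2$-spheres. This relation is transitive.

\begin{lemma}\label{reg}
If $j$ and $j'$ are regularly homotopic, then $j\prec j'$.
\end{lemma}

\begin{proof}
Extend $j$ to an orientation preserving immersion $J:S^3\times[-1,1]\to S^4$ with $J(x,0)=j(x)$. If $J$ is thin enough, there are closed $3$-discs $\Delta_1,\dots,\Delta_r$, whose interiors cover $S^3$, such that $J$ embeds a neighbourhood of each $\Delta_i\times[-1,1]$. For a function $u:S^3\to(-1,1)$ set $j_u(x)=J(x,u(x))$. Clearly $j_u\prec j_v$ if $u<v$.

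We show that one can also move backwards. Let $\delta>0$ satisfy $u+2\delta<1$. Let $\lambda\geq0$ be a function supported in $\Int\Delta_i$ such that $v=u+2\delta-\lambda>-1$. We claim that $j_u\prec j_v$.

Restrict $J$ to the cylinder $Z=\{(x,t):u(x)\leq t\leq u(x)+2\delta\}$ and stabilize along the graph of $u+\delta$ over $\Delta_i$. We get an $m$-map on a cylinder $Z'$, with the same boundary values. The restriction of $J$ to
$$\{(x,t):\ x\in\Int\Delta_i,\ -1<t\leq u(x)+2\delta\}$$
lifts to an embedding in the unramified part of $Z'$. Indeed, for $t\geq u(x)+\delta$ we take the point $(x,t)$ of $Z$. For $t\leq u(x)+\delta$ we take the point $J(x,t)$ in the new sphere which is glued to the upper side of the cut. Now push the upper boundary of $Z'$ down along the $t$-lines of this region, as far as the graph of $v$. What remains is again a cylinder, and it shows that $j_u\prec j_v$.

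Next let $u,v$ be arbitrary. Take a constant $w$ with $u,v<w<1$, and $\delta>0$ with $w+2r\delta<1$ and $v-2r\delta>-1$. By a partition of unity, write $w+2r\delta-v=\sum\lambda_i$ with $\lambda_i\geq0$ supported in $\Int\Delta_i$. Applying the claim $r$ times gives $j_u\prec j_w\prec j_v$.

Every immersion $j''$ which is $C^1$-close to $j$ has the form $j_v\circ\varphi$, with $\varphi$ a diffeomorphism isotopic to the identity. Hence $j\prec j''$ and $j''\prec j$. The lemma follows by compactness of the regular homotopy.
\end{proof}

\begin{prop}\label{exist}
Suppose that $M$, $m$ and $d$ satisfy conditions a) and b) of Theorem \ref{main}. Then there is a balanced $m$-map $M\to S^4$ of type $0$ whose degree $d'$ satisfies $d'\geq d$ and $d'\equiv d\pmod{m-1}$.
\end{prop}

\begin{proof}
We first choose a surface $R_0\subset M$ with $e(R_0)=e$. If $m$ is odd, b) says that $e$ is even and $e/2\equiv c\pmod 2$. We let $R_0$ be a union of $|e|/2$ projective planes in disjoint balls. Then $\chi(R_0)\equiv c \pmod 2$. If $m$ is even, take an embedded surface dual to $w_2(M)$. Its normal Euler number is congruent modulo $2$ to $w_2^2[M]\equiv\sigma(M)\equiv e$. So we obtain $R_0$ by adding projective planes in small balls.

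In both cases Lemma \ref{classes} shows that $E=E_{R_0}$ has $w_2(E)=0$ and $p_1(E)=0$. Choose a spin structure on $E$, namely the one corresponding to $\mathfrak s$ if $m$ is odd. Let $U$ be a closed $4$-ball disjoint from the tubular neighbourhood $T$ of $R_0$, and set $M_0=M\setminus\Int U$. Since $M_0$ has the homotopy type of a $3$-complex and $\mathrm{Spin}(4)$ is $2$-connected, the spin structure is given over $M_0$ by a framing of $E$.

The map $\mu$ is a homotopy equivalence from $T$ to a disc bundle of $\nu^{(m)}$. By (I), after a homotopy, the framing is induced on $T$ by an immersion of this disc bundle in $\mathbb R^4$. Composing with $\mu$ gives an $m$-map on $T$. The manifold $M_0\setminus\Int T$ is connected and has the free boundary component $\partial U$. So it is built on a collar of $\partial T$ with handles of index at most $3$. By (I) again, we get an $m$-map
$$f_0:M_0\to\mathbb R^4\subset S^4,$$
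ramified along $R_0$, which induces the given framing of $E$ up to homotopy.

Let $i:U\to\mathbb R^4$ be an orientation preserving embedding. The framings $df_0$ and $di$ differ on $\partial U$ by a class $\theta\in\pi_3(SO(4))$. The bundle $E$ is the pull-back, by a map of degree one, of the bundle on $S^4$ with clutching class $\theta$. Since $p_1(E)=0$, the image of $\theta$ in $\pi_3(SO(5))\cong\mathbb Z$ is zero. Now $SO(5)$ is the oriented frame bundle of $S^4$. So (I) shows that $i|_{\partial U}$ and $f_0|_{\partial U}$ are regularly homotopic in $S^4$.

Write $U$ as the union of a smaller ball and a collar. We map the smaller ball by a copy of $i$ and the collar by Lemma \ref{reg}. This extends $f_0$ to an $m$-map $f:M\to S^4$, whose ramification surface $R$ is the union of $R_0$ and some spheres. For odd $m$ it induces $\mathfrak s$, since it does so on $M_0$. Let $d'$ be its degree.

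By \eqref{hur} we have $e(R)=e$ and
$$2(d'-d)=(m-1)(\chi(R)-c).$$
For even $m$ this forces $\chi(R)\equiv c\pmod 2$. For odd $m$ the same congruence holds by the choice of $R_0$. Hence $d'\equiv d\pmod{m-1}$, and $f$ is balanced by b). Finally we stabilize until $d'\geq d$.
\end{proof}

\section{Constructing coverings of given degree}

Each operation used below changes the map only in finitely many disjoint balls of $N$, or near a graph that can be isotoped into the summands $S^1\times S^3$. The punctured copy of $M$ can be isotoped away from these sets. So the requirement on spin structures in the definition of type is always preserved, and we will not mention it again.

\begin{prop}\label{nodes}
If there is a balanced $m$-map of type $k$ and degree $d\geq4m-3$, then there is a full $m$-covering of degree $d$ and of some type $k'\equiv k\pmod{m-1}$.
\end{prop}

\begin{proof}
Let $f:N\to S^4$ be the given map, which we may assume nodal. In a small ball disjoint from $B$ make disjoint slits, one for each $m$-cycle of $S_d$. By Example \ref{ex}A this changes the type by a multiple of $m-1$, and it makes $f$ full. The number of nodes is even. So it is enough to remove two nodes without changing $N$, the degree or fullness.

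Take two copies of the unit ball of $\mathbb C^2$, each with its two coordinate discs. Join them by a $1$-handle disjoint from the discs. We get a ball $Q_*$ containing a union $B_*$ of four discs, and $\pi_1(Q_*\setminus B_*)=\mathbb Z^2*\mathbb Z^2$. Let $\rho_*$ be the representation of this group which sends the meridians in the first ball to $\alpha_1,\alpha_3$ and those in the second to $\alpha_2,\alpha_4$.

The corresponding branched covering $\widetilde Q_*$, of degree $4m-3$, is a ball. Indeed, over each of the two unit balls it consists of $2m-1$ balls. These $4m-2$ balls are joined by $4m-3$ one-handles. The union is connected because $\rho_*$ is transitive, so they are joined along a tree.

We claim that, for any two nodes $p,q$ of $f$, there is an embedding $\iota:Q_*\to S^4$ such that:
\begin{itemize}
\item $\iota^{-1}(B)=B_*$, and the double points of $B_*$ go to $p$ and $q$;
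\item the monodromy of $f$ pulls back to $\rho_*$, the letters beyond $4m-3$ being fixed.
\end{itemize}
Moreover, we can choose whether $\iota$ preserves or reverses the orientation.

To see this, take charts at $p$ and $q$ in which $B$ is the pair of coordinate discs. Conjugating one coordinate if necessary, we give both charts the required orientation. The two meridians at a node have disjoint monodromies, because they come from different points of $R$. So we can number the sheets at a base point on the boundary of the first chart in such a way that the meridians give $\alpha_1,\alpha_3$. We do the same in the second chart with $\alpha_2,\alpha_4$.

Join the base points by an arc outside $B$ and the two charts. Lifting the arc gives a permutation comparing the two numberings. As $f$ is full, we can multiply it by any even permutation by changing the arc. We can also change its sign by renumbering at $q$, since the centralizer of $\alpha_2,\alpha_4$ contains an odd permutation: $\alpha_2$ itself if $m$ is even, and a transposition of two fixed letters if $m$ is odd. So we may assume that it is the identity. Thickening the arc proves the claim.

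The claim applies also to the map $g$ of Example \ref{ex}C. Let $Q$ be the image of an orientation preserving embedding for $f$, and $Q'$ the image of an orientation reversing one for $g$. Add $d-(4m-3)$ trivial sheets to $g$. Then glue the part of $f$ over $S^4\setminus\Int Q$ to the part of $g$ over $S^4\setminus\Int Q'$, identifying both boundary coverings with the one over $\partial Q_*$.

The new target is $S^4\#S^4=S^4$. The new source is obtained from $N$ by replacing each component of $f^{-1}(Q)$, which is a ball, by the complement of a ball in $S^4$. So it is $N$ again. Both nodes of $g$ lie in $Q'$, hence the new map has two nodes fewer than $f$. It is still full, because every loop in $S^4\setminus B$ can be pushed off $Q$.
\end{proof}

The next lemma lowers the degree. Its proof is given in section 6.

\begin{lemma}\label{tec}
If there is an $m$-covering of type $k$ and degree $d>12(m-1)$, then there is a balanced $m$-map of degree $d-1$ and of some type $k'\equiv k+1\pmod{m-1}$.
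\end{lemma}

To get rid of the summands $S^1\times S^3$, we need to control the homotopy classes of $m$ lifts of a path at the same time. Let a group $G$ act freely on a set $F$ with $d$ orbits. For $x_1,\dots,x_r$ in distinct orbits, the \emph{$r$-cycle} $(x_1,\dots,x_r)$ is the $G$-equivariant permutation of $F$ which permutes these points cyclically and fixes the other orbits pointwise.

\begin{lemma}\label{group}
Let $H$ be a transitive group of permutations of $F$ generated by $m$-cycles. Suppose that $d\geq 2m+2$ and that the group induced by $H$ on the set of orbits contains $A_d$. Then $H$ is transitive on ordered $m$-tuples of points lying in distinct orbits.
\end{lemma}

\begin{proof}
Each generator has a conjugate whose support meets its own in exactly one orbit. Translating by $G$, we can write the two cycles with a common entry. Their commutator is then a $3$-cycle. By conjugation, any three orbits support a $3$-cycle of $H$.

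Write $x\sim y$ if $(x,y,u)\in H$ for some $u$. This relation is symmetric and $H$-invariant. Conjugating by a $3$-cycle that fixes $x$ and $y$, we can put $u$ in any third orbit. Suppose that $x\sim y\sim z$ and that these points lie in three distinct orbits. Then $H$ contains cycles $(x,y,u)$ and $(y,z,v)$ involving five distinct orbits. They generate the alternating group on these five points. Thus
\begin{equation}\label{tri}
(x,y,z)\in H,\quad\text{and in particular } x\sim z.
\end{equation}

If a generator $h$ moves $x$, choose $(x,u,v)\in H$ with $u,v$ outside the support of $h$. Then $(hx,u,v)\in H$, so $x\sim u\sim hx$. Since $H$ is transitive, the graph of $\sim$ is connected.

Take a shortest chain $x_0\sim\dots\sim x_r$ between two points in different orbits, and suppose $r\geq2$. By \eqref{tri}, $x_0$ and $x_2$ lie in the same orbit. So $r\geq3$, and $x_1$ and $x_3$ also lie in the same orbit. Apply a $3$-cycle of $H$ which fixes the orbit of $x_0$ pointwise and moves $x_1$ to a point $x_1'$ in a third orbit. We get $x_0\sim x_1'\sim x_2\sim x_3$, hence $x_1'\sim x_3$ by \eqref{tri}. This shortens the chain, a contradiction.

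So any two points in different orbits are related, and by \eqref{tri} the group $H$ contains all $3$-cycles. For $\gamma\in G$, the product $(\gamma x,u,v)^{-1}(x,u,v)$ sends $x$ to $\gamma x$ and involves only two further orbits, which we can choose freely. Together with the $m$-transitivity of $A_d$, this gives the lemma.
\end{proof}

We now use the fact that surgery on the branch set lifts to surgery on the covering space (compare \cite{HM} and \cite{IP}).

\begin{prop}\label{tube}
If there is a full $m$-covering of type $k\geq m-1$ and degree $d\geq2m+2$, then there is one of type $k-(m-1)$ and of the same degree.
\end{prop}

\begin{proof}
Let $f:N\to S^4$ be the covering. Write $N=N_1\#Y$, where $Y$ is the sum of the last $m-1$ copies of $S^1\times S^3$. Thus $Y$ is the union of two copies $W_0,W_1$ of $\natural^{m-1}(S^1\times D^3)$, and we form the connected sum inside $W_1$. Let $\gamma_2,\dots,\gamma_m\in G=\pi_1(N)$ be the images of a basis of $\pi_1(W_0)$, and set $\gamma_1=1$.

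Let $\widetilde N$ be the universal covering of $N$, and let $F$ be the fibre of $\widetilde N\to S^4$ over a point outside $B$. The group $\pi_1(S^4\setminus B)$ acts transitively on $F$, commuting with $G$. It is generated by meridians, and these act as $m$-cycles. So Lemma \ref{group} applies.

Take two disjoint small balls $V,V'\subset S^4$, each meeting $B$ in a flat disc, with base points on their boundaries outside $B$. The ramified component of $f^{-1}(V)$ is a ball. Lift it to $\widetilde N$, and let $x_1,\dots,x_m$ be the points of the lift over the base point, in the cyclic order given by a meridian. Define $x_1',\dots,x_m'$ in the same way for $V'$. By Lemma \ref{group} there is a path between the base points, in $S^4\setminus B$, whose lifts join $x_i$ to $\gamma_ix_i'$ for all $i$. We may take it to be an embedded arc outside $V$ and $V'$. Let $Q$ be the ball formed by $V$, $V'$ and a thin $1$-handle along the arc.

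The two meridians in $Q$ have the same monodromy. So $f^{-1}(Q)$ consists of $d-m$ trivial sheets and of a cyclic branched covering $W$ of $Q$. The latter is made of two balls joined by $m$ one-handles. Hence it is a regular neighbourhood of a wedge of $m-1$ circles, representing $\gamma_2,\dots,\gamma_m$. Homotopic embeddings of a graph in a $4$-manifold are isotopic, so $W$ is ambient isotopic to $W_0$. Therefore
$$N\setminus\Int W\cong N_1\# W_1.$$

The link $B\cap\partial Q$ is a trivial link of two components, oriented by the two meridians. We can therefore identify $Q$ with $D^3\times[0,1]$ so that this link is the oriented boundary of $K\times[0,1]$, where $K\subset\Int D^3$ is an unknotted circle. Replace the two discs $B\cap Q$ by this annulus. The cyclic covering of $\partial Q$ extends to the cyclic covering $W'$ of $Q$ branched over the annulus. We obtain a new $m$-covering of degree $d$. It is full, since loops can be pushed off $Q$.

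The cyclic covering of $D^3$ branched over $K$ is a $3$-sphere with $m$ holes. So $W'\cong\natural^{m-1}(S^2\times D^2)$, and the new source is $N_1\#(W_1\cup W')$. By (L), the manifold $W_1\cup W'$ does not depend on the gluing map. The standard gluing gives $S^4$. Hence the new source is $N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Proposition \ref{nec}. Suppose that they hold, and note that $d\geq12(m-1)$ implies $d\geq 4m-3$ and $d\geq2m+2$.

Propositions \ref{exist} and \ref{nodes} give a full $m$-covering of degree $d'\geq d$, where both $d'-d$ and the type are divisible by $m-1$. Apply Lemma \ref{tec} followed by Proposition \ref{nodes}, $d'-d$ times. We reach a full $m$-covering of degree $d$ and of type
$$k\equiv d'-d\equiv0\pmod{m-1}.$$
Repeated use of Proposition \ref{tube} reduces the type to $0$. This is an $m$-covering of $M$, which induces $\mathfrak s$ if $m$ is odd. Its monodromy group contains $A_d$ and is generated by $m$-cycles. So it is $A_d$ for odd $m$ and $S_d$ for even $m$.
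\end{proof}

\begin{remark}
We do not claim that the bound $12(m-1)$ is optimal, and we leave existence in smaller degrees open. For $m=2$ the bound of \cite{IP} is better. Apart from Lemma \ref{tec}, the proof only needs $d\geq\max(4m-3,2m+2)$.
\end{remark}

\section{Odd coverings and spin manifolds}

\begin{defin}
A covering of $S^4$ branched over an embedded surface is \emph{odd} if all its local degrees are odd.
\end{defin}

The argument of section 2, applied to each component of the preimage of the branch surface, shows that an odd covering induces a spin structure. The simplest odd coverings are the $3$-coverings, and they already give the converse.

\begin{theorem}\label{odd}
A closed connected oriented smooth $4$-manifold $M$ is an odd covering of $S^4$ if and only if it is spin. If $\mathfrak s$ is a spin structure on $M$ and $d\geq24$, then $\mathfrak s$ is induced by a $3$-covering of degree $d$ with monodromy group $A_d$ if and only if
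$$d\equiv\frac{\chi(M)}2+\frac{\sigma(M)}{16}\pmod 2.$$
In particular, exactly one of the degrees $24$ and $25$ occurs.
\end{theorem}

\begin{proof}
Let $M$ be spin. By Rokhlin's theorem $\sigma(M)=16s$ with $s\in\mathbb Z$, and $\chi(M)\equiv\sigma(M)\pmod 2$ is even. For $m=3$ we get the integers $e=-6s$ and $c=d-\chi(M)/2$. The congruence $3e\equiv2c\pmod4$ becomes $s\equiv c\pmod2$. Now apply Theorem \ref{main}.
\end{proof}

\begin{prop}
Every closed connected spin $4$-manifold admits an $m$-covering if and only if $m\in\{2,3,5\}$.
\end{prop}

\begin{proof}
The case $m=2$ is in \cite{IP} and the case $m=3$ is Theorem \ref{odd}. For $m=5$ we have $e=-2s$, and b) holds whenever $d\equiv\chi(M)/2+2s\pmod 4$.

Conversely, a K3 surface has $\sigma=-16$, so $e=48/(m^2-1)$. This is an integer only for $m=2,3,5,7$. For $m=7$ the number $me=7$ is odd, so b) fails in every degree.
\end{proof}

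\begin{remark}
In general the branch surface cannot be taken orientable or connected. An orientable surface embedded in $S^4$ has normal Euler number zero, so $B$ is non-orientable if $\sigma(M)\neq0$. Moreover $\chi(B)=c$, so $B$ is disconnected if $c>2$.
\end{remark}

\section{A technical result}

We prove Lemma \ref{tec}. The plan is to patch many local sections together by slits, until they form a whole sheet which can be removed. The number of sheets needed for this is governed by the following variant of Lebesgue's brick decomposition.

\begin{lemma}\label{brick}
For every $\varepsilon>0$, the cube $[0,1]^n$ can be divided into closed boxes $C_1,\dots,C_r$ of diameter less than $\varepsilon$ with the following properties, where $P_l=C_1\cup\dots\cup C_l$.
\begin{itemize}
\item[1)] Each point lies in at most $n+1$ boxes.
\item[2)] Each box meets at most $n(n+1)/2$ earlier boxes.
\item[3)] Write $C_l=\prod[p_i,q_i]$ and $I=\{i:p_i>0\}$. Then $P_{l-1}$ is contained in $\bigcup_{i\in I}\{x_i\leq p_i\}$, and it contains the facets $C_l\cap\{x_i=p_i\}$ for $i\in I$.
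\end{itemize}
\end{lemma}

\begin{proof}
Cut the cube into thin slabs $[t_{j-1},t_j]\times[0,1]^{n-1}$. Divide the slabs one after the other, using for the $j$-th slab a fine decomposition $\mathcal D_j$ of $[0,1]^{n-1}$ constructed by induction. Order the boxes lexicographically. Property 3) is then immediate.

The positions of the cuts can avoid any given finite set. So we may use each real number for at most one cut in the whole construction. A point then lies on at most one cut in each of the $n$ directions. Each cut splits one box into two, and 1) follows.

Finally, take $\mathcal D_j$ so fine that the boxes of $\mathcal D_{j-1}$ meeting any given box of $\mathcal D_j$ have a common point. This is possible by compactness. By 1) for $\mathcal D_{j-1}$, a box of the $j$-th slab meets at most $n$ boxes of the previous slab. By induction it meets at most $n(n-1)/2$ earlier boxes of its own slab. This gives 2).
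\end{proof}

\begin{proof}[Proof of Lemma \ref{tec}]
Let $f:N\to S^4$ be the covering. The hypothesis on the degree says that
$$d-m\geq 11(m-1).$$
We may assume that $B$ lies in the interior of $C=[0,1]^4\subset\mathbb R^4\subset S^4$. Let $C_\infty$ be the closure of $S^4\setminus C$, and fix a section $a_\infty$ over a neighbourhood of $C_\infty$.

\smallskip
\emph{Choice of local sections.} Each point of $C$ has a connected open neighbourhood $O$ such that at least $d-m$ components of $f^{-1}(O)$ map diffeomorphically onto $O$. Call these components the trivial sheets over $O$. Apply Lemma \ref{brick} with $\varepsilon$ so small that each box $C_l$ lies, together with all the boxes meeting it, in such a set $O_l$. If $C_l$ meets $\partial C$, we can also assume that $O_l$ lies in the domain of $a_\infty$ and has $d$ trivial sheets, and we discard the one given by $a_\infty$. In all cases at least $11(m-1)$ trivial sheets are available.

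For $l=1,\dots,r$ in turn we choose $m-1$ of these sheets, that is, sections $a_l^1,\dots,a_l^{m-1}$ over $O_l$. We require all the compact sets $a_l^j(C_l)$ and $a_\infty(C_\infty)$ to be pairwise disjoint. This can be done. Indeed $C_l$ meets at most $10$ earlier boxes $C_h$, and for each of them the set $a_h^j(C_h)$ lies in a single component of $f^{-1}(O_l)$. So at most $10(m-1)$ sheets are excluded.

Restrict the sections to small neighbourhoods of the respective sets $C_l$ and $C_\infty$, so that their images are still pairwise disjoint.

\smallskip
\emph{Patching.} We now make a sequence of slits, and construct for each $l$ a section $s_l$ of the current map over a neighbourhood of $P_l$. Up to step $l$, all the cuts and the image of $s_l$ will lie in the images of the $a_h^j$ with $h\leq l$. So $a_\infty$ and the sections of the later boxes are not affected, and they are disjoint from $s_l$. We start with $s_1=a_1^1$.

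Let $l\geq 2$. In the notation of Lemma \ref{brick}, the set $I$ is not empty. Put $\rho(x)=\min_{i\in I}(x_i-p_i)$ and, for small $\eta>0$,
$$D=\Big\{x\in\prod_i\,[p_i-\eta,\,q_i+\eta]:\ \rho(x)=\eta\Big\}.$$
This is a union of facets of a box having a common vertex. So it is a $3$-disc, and we round its corners. By property 3), $\rho\leq0$ on $P_{l-1}$. Hence $P_l\cap\{\rho\geq\eta\}\subset C_l$, the set $P_l\cap\{\rho=\eta\}$ lies in the interior of $D$, and $\partial D$ misses $P_l$. Again by 3), both $D$ and $P_l\cap\{\rho\leq\eta\}$ lie in the domain of $s_{l-1}$ if $\eta$ is small.

Thus $s_{l-1},a_l^1,\dots,a_l^{m-1}$ are $m$ disjoint sections near $D$. Make the corresponding slit along $D$, so that the side $\rho\leq\eta$ of $s_{l-1}(D)$ is glued to the side $\rho\geq\eta$ of $a_l^1(D)$. On a small neighbourhood of $P_l$ set
$$s_l=s_{l-1}\ \text{ where }\rho\leq\eta,\qquad s_l=a_l^1\ \text{ where }\rho\geq\eta.$$
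This is a section of the new map, which completes the inductive step.

\smallskip
\emph{Removing the sheet.} After $r-1$ slits we have a balanced $m$-map $N'\to S^4$ of degree $d$ and type $k+(r-1)(m-1)$. It has disjoint sections $s=s_r$ near $C$ and $a_\infty$ near $C_\infty$. Let $Q$ be a smooth ball slightly larger than $C$. Remove from $N'$ the two open balls $s(\Int Q)$ and $a_\infty(S^4\setminus Q)$, and identify $s(x)$ with $a_\infty(x)$ for $x\in\partial Q$.

Along the seam, the remaining part of $s$ covers the outer side of $\partial Q$ and the remaining part of $a_\infty$ covers the inner side. So the induced map is a local diffeomorphism there, and we get an $m$-map with the same ramification surface. In particular it is balanced. Each point outside $\partial Q$ has lost exactly one preimage, so the degree is $d-1$. Since $N'$ is connected, the new source is $N'\#(S^1\times S^3)$. The type is therefore $k+1+(r-1)(m-1)$, as required.
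\end{proof}

\end{document}
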